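\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,slashed}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\title{A sharp correlation criterion for two-component dark matter\\ at $e^+e^-$ colliders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Two dark matter (DM) components produced in cascades at an $e^+e^-$ collider have so far been sought through two peaks in missing energy. We give a criterion that needs no peaks. If a single heavy species is pair-produced, the correlation coefficient between any function of one lepton energy and any function of the other is at most $0$, $1/3$ and $3-3\pi/4$ for spin $0$, $1/2$ and $1$. For yes/no tags the limits are $0$, $1/4$ and $9/16$. These limits are optimal, and hold for all masses, couplings, beam polarisations and decay chains. Two dark sectors can exceed them even when the missing energy spectrum is one symmetric peak. For spin up to $1/2$ we obtain an inequality among three event rates that remains valid in the presence of lepton thresholds and cuts. It is violated at all five benchmark points of Bhattacharya et al., including the one where the peak method fails.
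\end{abstract}

\section{Introduction}

Cosmological data fix the abundance of dark matter (DM) \cite{Planck}, but not the number of particle species that share it. Several weakly interacting massive particles may coexist, each protected by its own symmetry \cite{Cao}. If a missing energy signal is found, one will therefore have to ask how many dark sectors produce it.

Bhattacharya, Ghosh, Lahiri and Mukhopadhyaya \cite{BGLM} studied this question at $e^+e^-$ colliders. In their set-up each sector has a charged heavier dark sector particle (HDSP), which is pair-produced and decays to its own DM component and leptons. They showed that the missing energy ($\slashed E$) spectrum can then have two peaks, and proposed four criteria, C1--C4, based on a double-Gaussian fit. The method was later extended to mono-$X$ events \cite{monoX}. Studies for the LHC likewise look for two structures in a one-dimensional spectrum \cite{HS,Belyaev26}. A different question, the number of invisible particles within one event, is treated in \cite{Giudice,Agashe}.

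The peak method has two limitations. First, as its authors note, it fails when the two contributions overlap or when one dominates. Their benchmark point BP5 is an explicit failure. Secondly, C1--C4 measure the departure from a Gaussian peak, and so do not show that a single species could not have produced the data.

Here we use the information that is lost when the two lepton energies are added to form $\slashed E$. With two sectors, both leptons of an event come from the same sector, so each carries information on the other. With one species, the only link between their energies is the helicity of the parents, and we determine exactly how strong that link can be. Our results are the following.
\begin{itemize}
\item We find the largest lepton energy correlation that one HDSP species of spin $0$, $1/2$ or $1$ can produce (Theorem~\ref{th1}). It also yields a lower bound on the number of species.
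\item Two sectors can exceed this limit when their peaks coincide, and when one of them dominates the rate.
\item For spin up to $1/2$, the limit can be tested without any model of the signal below the lepton threshold (Theorem~\ref{th2}). All five benchmark points of \cite{BGLM} violate it.
\end{itemize}

Several ingredients are known. The factorised joint energy distribution is familiar from $\tau$ pairs \cite{Nelson,ALEPH}, and comparing single and double tags is standard at LEP \cite{LEP}. For unpolarised spin-1/2 parents with a two-body decay, the distribution belongs to the Farlie--Gumbel--Morgenstern family, whose correlation is at most $1/3$ \cite{Schucany}. Our proof uses maximal correlation \cite{Renyi}, its reduction to two inputs \cite{OP}, and an integral formula for that case \cite{PW}. To our knowledge, the bounds for arbitrary spin states and decays, the version with thresholds, and their use for counting dark sectors are new.

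In section~\ref{sec:kin} we discuss the kinematics of one and two components. Section~\ref{sec:model} recalls the model and its benchmark points, and section~\ref{sec:sig} describes the signal and background. The distinction criterion is stated and applied in section~\ref{sec:crit}, and we conclude in section~\ref{sec:sum}. Proofs and spectra are given in Appendices~\ref{appA}--\ref{appD}.

\section{Dilepton signal from dark sector cascades}
\label{sec:kin}

We consider
\begin{equation}
e^+e^-\to Y^+Y^-,\qquad Y^\pm\to\ell^\pm+\text{anything},
\end{equation}
where $Y$ is an HDSP of mass $M$ and spin $j$. We use the narrow width approximation and neglect the lepton mass. The collision energy $\sqrt s>2M$ is fixed until section~\ref{sec:isr}. The lepton energies are $E_\pm$, so that $\slashed E=\sqrt s-E_+-E_-$ when nothing else is visible.

\subsection{Kinematics of the two decay chains}

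In the rest frame of its parent, let a lepton have energy $E^*$ and angle $\theta$ to the parent's line of flight. With $t=(1+\cos\theta)/2$ and $\cosh\eta=\sqrt s/2M$, its laboratory energy is
\begin{equation}
E=E^*\left(e^{-\eta}+2t\sinh\eta\right).
\label{eq:E}
\end{equation}
Let $\mu$ be the projection of the parent's spin on the lepton direction, and write $\xi=(E^*,\mu)$. Rotational invariance gives the joint distribution (Appendix~\ref{appA})
\begin{equation}
dP=\sum_{\lambda_+,\lambda_-}P_{\lambda_+\lambda_-}\prod_{i=\pm}d\nu_i(\xi_i)\,p_{\lambda_i\mu_i}(t_i)\,dt_i,
\qquad p_{\lambda\mu}(t)=(2j+1)\,[d^j_{\lambda\mu}(\theta)]^2 .
\label{eq:fact}
\end{equation}
Production enters only through the helicity probabilities $P_{\lambda_+\lambda_-}$. The decays enter only through the probability distributions $\nu_\pm$, which do not depend on the helicities. We leave both arbitrary. This covers any beam polarisation, $s$- or $t$-channel production, any number of decay modes and any number of invisible particles.

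\subsection{Single-component DM}

For functions $f(E_+)$ and $g(E_-)$ of finite nonzero variance, define
\begin{equation}
\rho(f,g)=\frac{\Cov(f,g)}{\sqrt{\Var f\,\Var g}} .
\end{equation}
A \emph{tag} is a function with values $0$ and $1$, such as the indicator of a soft lepton. We write $\rho_T$ for the correlation of two tags.

\begin{theorem}\label{th1}
If the signal comes from pair production of one species of spin $j\le1$, then for all $f$, $g$ and all tags
\begin{equation}
|\rho(f,g)|\le\kappa_j,\qquad |\rho_T|\le\tau_j=(1-4^{-j})^2,
\end{equation}
where
\[
\begin{array}{c|ccc}
j&0&1/2&1\\ \hline
\kappa_j&0&1/3&3-3\pi/4\simeq0.644\\
\tau_j&0&1/4&9/16
\end{array}
\]
Each limit is attained by a distribution of the form \eqref{eq:fact}.
\end{theorem}

The proof is in Appendix~\ref{appA}. The case $j=0$ is the elementary independence of two scalar decays. The limits for $j=1/2$ are approached at large $\sqrt s/M$ by a vector-like fermion that decays to a lepton and scalar DM through a chiral coupling.

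Theorem~\ref{th1} also counts species. Bin the two energies in any way, let $P_{ik}$ be the bin probabilities, and let $P_{i\cdot}$ and $P_{\cdot k}$ be their marginals. Denote the singular values of $P_{ik}/\sqrt{P_{i\cdot}P_{\cdot k}}$ by $1=s_0\ge s_1\ge\dots$.

\begin{corollary}
If the signal is a sum of $N$ channels $Y_n^+Y_n^-$, all of spin at most $j\le1$, then $s_N\le\kappa_j$. Hence $N$ is at least the number of singular values above $\kappa_j$, counting $s_0$.
\end{corollary}

\begin{proof}
Let the channels have weights $w_n$. Require $g$ to have zero mean in each channel, which imposes at most $N$ linear conditions. Then
\[
|\langle fg\rangle|=\Big|\sum_n w_n\Cov_n(f,g)\Big|
\le\kappa_j\sum_n w_n\sqrt{\langle f^2\rangle_n\langle g^2\rangle_n}
\le\kappa_j\sqrt{\langle f^2\rangle\langle g^2\rangle}.
\]
The min--max principle for singular values gives the claim.
\end{proof}

No such conclusion follows from two peaks alone. Take a spin-1 parent with a two-body decay, and let $t_+$ and $t_-$ both have density $3t^2$, or both have density $3(1-t)^2$, with equal probability. This is of the form \eqref{eq:fact}. The missing energy is linear in $t_++t_-$, whose density is $0.30$ at $1$ and $0.67$ at both $1/2$ and $3/2$. One species thus gives two peaks.

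\subsection{Two-component DM}

Let two sectors contribute fractions $w$ and $\bar w=1-w$ of the events. Suppose that a lepton of either charge from sector $n$ is tagged with probability $\alpha_n$, and that the two tags have covariance $c_n$ within that sector. Then
\begin{equation}
\rho_T=\frac{w\bar w(\alpha_1-\alpha_2)^2+wc_1+\bar wc_2}{\alpha(1-\alpha)},
\qquad\alpha=w\alpha_1+\bar w\alpha_2 .
\end{equation}
We have $c_n=0$ for scalars. We have $c_n\ge0$ for vector-like fermions that are produced through $\gamma/Z$ and have CP-conserving decays (Appendix~\ref{appC}). In these cases, let the tag cover the whole spectrum of sector 1 and a fraction $r$ of that of sector 2. We obtain
\begin{equation}
\rho_T\ge\frac{w(1-r)}{w+\bar wr},
\qquad\text{so that}\qquad
\rho_T>\frac14\quad\text{if}\quad r<\frac{3w}{1+3w}.
\label{eq:two}
\end{equation}
This reaches into both regimes in which the peak method fails.

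\begin{itemize}
\item \textbf{Coincident peaks.} Let each HDSP decay isotropically to a lepton and DM of mass $m_n$. Take $m_1/M_1=m_2/M_2$ and velocities $\beta_1<\beta_2$. The lepton spectra are flat, with the common centre $\frac14\sqrt s\,(1-m_n^2/M_n^2)$ and widths proportional to $\beta_n$. The $\slashed E$ spectrum is then a sum of two concentric triangles, with no asymmetry, no dip and no second maximum. Tagging the narrower spectrum gives $r=\beta_1/\beta_2$. For $r=1/4$ and $w=1/2$ we find $\rho_T=3/5$, which exceeds even the spin-1 limit.

\item \textbf{One dominant sector.} As $w\to1$, the condition in \eqref{eq:two} becomes $r<3/4$. An arbitrarily small second sector therefore violates the spin-1/2 limit if more than a quarter of its leptons lie outside the spectrum of the first. Its smallness affects only the number of events needed.
\end{itemize}

\section{The model and its benchmark points}
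\label{sec:model}

For illustration we use the model of \cite{BGLM}. One sector is an inert scalar doublet, with HDSP $\phi^\pm$. The other is a singlet--doublet fermion system, whose HDSP $\psi^\pm$ has vector couplings to the gauge bosons. Each HDSP decays to its DM component and a real or virtual $W$.

Table~\ref{tab1} lists the five benchmark points of that paper. The dilepton cross-sections are those given there for beam polarisations $(P_{e^-},P_{e^+})=(+0.8,-0.3)$. We use these points to compare the two methods, and do not revisit their cosmological constraints.

\begin{table}[ht]
\centering
\begin{tabular}{|c|c|c|c|c|cccc|}
\hline
Point&$\sqrt s$&HDSP&$(M,m)$&$\sigma$&$p_G$&$p_S$&$p_H$&$p_{H'}$\\ \hline
BP1, BP2&1000&$\phi^\pm$&(110, 100)&0.75&0.058&0.837&0.060&0.060\\
BP1&1000&$\psi^\pm$&(430.5, 60.5)&2.0&0&0.117&0.883&0.827\\
BP2&1000&$\psi^\pm$&(343.91, 58.91)&2.7&0&0.158&0.842&0.753\\ \hline
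BP3, BP4&500&$\phi^\pm$&(110, 100)&2.3&0.122&0.758&0.051&0.051\\
BP3&500&$\psi^\pm$&(234.87, 58.87)&5.5&0&0.049&0.951&0.926\\
BP4&500&$\psi^\pm$&(248.48, 58.48)&1.9&0&0.047&0.953&0.952\\ \hline
BP5&1000&$\phi^\pm$&(120, 60)&0.7&0.007&0.263&0.729&0.694\\
BP5&1000&$\psi^\pm$&(488, 448)&0.8&0.007&0.992&0&0\\ \hline
\end{tabular}
\caption{Benchmark points of \cite{BGLM}, with energies and masses in GeV and $\sigma$ in fb. Here $m$ is the DM mass. The last four columns are the single-lepton probabilities for the bins \eqref{eq:bins}, from Appendix~\ref{appC}.}
\label{tab1}
\end{table}

\section{Signal and background}
\label{sec:sig}

We divide the lepton energies into a guard bin, a soft bin and a hard bin,
\begin{equation}
G=[E_0,E_1),\qquad S=[E_1,E_c),\qquad H=[E_c,\infty).
\label{eq:bins}
\end{equation}
Leptons below $E_0$ are not used. At every benchmark point we take $E_0=2$~GeV, $E_1=4$~GeV and $E_c=\sqrt s/20$. To reduce the $WW$ background in events with two hard leptons, we also use the narrower bin $H'=[E_c,\sqrt s/4)$.

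These thresholds are lower than the cut $p_T>10$~GeV of \cite{BGLM}, and we assume that they can be reached. A full detector simulation of cascades with mass gaps of 4--20~GeV is reported in \cite{Baer}.

The backgrounds considered in \cite{BGLM} are $WW$, $ZZ$, $\nu\bar\nu Z$ and a negligible $WWZ$ term. We select $e^\pm\mu^\mp$ events, which removes the two processes with $Z\to\ell^+\ell^-$. For lepton-universal decays, this halves the signal without changing its shape. What remains is $WW$, with a dilepton cross-section of 18.3~fb at 1~TeV and 51~fb at 500~GeV \cite{BGLM}. In its dominant helicity state both leptons are hard, so little of it falls in the soft bins (Appendix~\ref{appD}).

\section{Distinction criterion for two dark sectors}
\label{sec:crit}

\subsection{An inequality that survives thresholds and cuts}

Theorem~\ref{th1} concerns all events, and cuts can create correlations of their own. Correcting for the cuts would normally require a model of the signal. The next result avoids this. Let $\sigma(I,J)$ be the signal cross-section, before detector losses, for $E_+\in I$ and $E_-\in J$.

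\begin{theorem}\label{th2}
Let $0<E_0<E_1<E_c$ and $K=(1-E_0/E_1)^{-2}$. Suppose that $a,d>0$ and $b$ satisfy
\[
a\le\sigma(S,S),\qquad d\le\sigma(H,H),\qquad
2b\ge\sigma(H,S)+\sigma(S,H)+K\,[\sigma(H,G)+\sigma(G,H)].
\]
If the signal comes from pair production of one species of spin $0$ or $1/2$, then
\begin{equation}
R\equiv\frac{a}{a+b}+\frac{d}{d+b}-1\le\frac14 .
\label{eq:R}
\end{equation}
For spin $0$, $R\le0$.
\end{theorem}

The proof is in Appendix~\ref{appB}. Our criterion is $R>1/4$, and it has three useful properties.
\begin{itemize}
\item Nothing is assumed about the number or spectrum of leptons below $E_0$.
\item Only lower bounds are needed for $a$ and $d$. Any cuts may be applied to these two samples, with no efficiency correction. Their backgrounds must be subtracted.
\item Only an upper bound is needed for $b$. Unsubtracted background in this sample cannot cause a false violation, and its efficiency need only be bounded from below, by a number $\epsilon$.
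\end{itemize}
The geometrical part of $\epsilon$ can itself be bounded. For production through an $s$-channel $\gamma$ or $Z$, a detector covering polar angles with cosine up to $c_0$ in magnitude loses at most a fraction $3(1-c_0)$ of the events in any energy bin (Appendix~\ref{appB}). This is below 3\% for tracking down to $7^\circ$ \cite{Baer}.

\subsection{Analysis of the benchmark points}

Our bins give $K=4$, and we take $\epsilon=0.95$. Summing over the two sectors, we use
\begin{equation}
a=\sum\sigma\,p_S^2,\qquad d=\sum\sigma\,p_{H'}^2,\qquad
b=\frac1\epsilon\sum\sigma\,p_H\,(p_S+4p_G).
\label{eq:abd}
\end{equation}
These expressions omit the spin correlation of the fermion pair. That term raises $a$ and $d$ and lowers $b$ (Appendix~\ref{appC}), so the values of $R$ in Table~\ref{tab2} are conservative.

\begin{table}[ht]
\centering
\begin{tabular}{|c|ccc|c|c|c|}
\hline
Point&$a$ (fb)&$b$ (fb)&$d$ (fb)&$R$&$\rho_T$&$\mathcal L_{5\sigma}$ (fb$^{-1}$)\\ \hline
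BP1&0.553&0.268&1.370&0.51&0.60&500\\
BP2&0.593&0.429&1.534&0.36&0.47&2000\\
BP3&1.335&0.424&4.722&0.68&0.78&70\\
BP4&1.326&0.243&1.728&0.72&0.81&120\\
BP5&0.836&0.156&0.337&0.53&0.59&1200\\ \hline
\end{tabular}
\caption{Values of the criterion. One species of spin at most $1/2$ gives $R\le1/4$. The column $\rho_T$ refers to the tag $E<E_c$, with no thresholds or cuts. The last column is the estimated luminosity at which $R-1/4$ equals five statistical standard deviations.}
\label{tab2}
\end{table}

All five points violate \eqref{eq:R}. Without thresholds, four of them also exceed the spin-1 limit $\rho_T\le9/16$. The case of BP5 is the most instructive. Its scalar peak lies under the $WW$ tail, and ref.~\cite{BGLM} found its $\slashed E$ spectrum hard to tell from that of a single fermion sector. Yet its value of $R$ is twice the largest that any single fermion can produce.

The luminosities in Table~\ref{tab2} follow from Gaussian error propagation in the $e\mu$ sample, with the $WW$ background included (Appendix~\ref{appD}). For BP1 we estimate $5\sigma$ at 500~fb$^{-1}$, about where criterion C1 of \cite{BGLM} reaches $2\sigma$. This comparison is only indicative. We exclude a much wider hypothesis, but we use lower thresholds and have made no detector simulation. We also omit systematic errors and, like \cite{BGLM}, the two-photon, $\tau$-pair and single-$W$ backgrounds.

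\subsection{Effect of beam radiation}
\label{sec:isr}

Initial state radiation and beamstrahlung make the parent energies $z=(E_{Y^+},E_{Y^-})$ fluctuate, which adds a second link between the leptons. At fixed $z$, eq.~\eqref{eq:fact} and Theorem~\ref{th1} still hold, since the proof does not need equal boosts.

Let $r_+=\Var\langle f|z\rangle/\Var f$ be the fraction of the variance of $f$ due to $z$, and define $r_-$ likewise for $g$. The law of total covariance and the Cauchy--Schwarz inequality give
\begin{equation}
|\rho|\le\kappa_j\sqrt{(1-r_+)(1-r_-)}+\sqrt{r_+r_-}
\le\kappa_j+(1-\kappa_j)\,\frac{r_++r_-}{2}.
\end{equation}
For tags, the same holds with $\tau_j$ in place of $\kappa_j$. One fermion could therefore explain even the smallest value in Table~\ref{tab2}, $\rho_T=0.47$, only if the spread in parent energy supplied about 29\% of the tag variance. We have not evaluated $r_\pm$ for a specific machine.

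\section{Summary and conclusion}
\label{sec:sum}

We have determined the largest correlation between the two lepton energies that one pair-produced species of spin $0$, $1/2$ or $1$ can generate. Exceeding it excludes every such model at once. For spin up to $1/2$, the test reduces to the inequality $R\le1/4$ among three event rates, which tolerates thresholds and cuts. It needs no fit to the signal shape. It applies to two-sector spectra that have only one peak, and to all five benchmark points of \cite{BGLM}.

The criterion is sufficient but not necessary: two sectors with similar lepton spectra will not violate it. A violation establishes more than one production channel. As with a double peak, showing that the channels end in different DM particles then requires mass measurements, for example from the singular points of the spectra \cite{Ginzburg,Belyaev22}. The two theorems are exact under the assumptions of section~\ref{sec:kin}, whereas the luminosities are estimates that a full simulation should refine.

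\appendix

\section{Factorisation and proof of Theorem~\ref{th1}}
\label{appA}

\paragraph{Factorisation.}
Fix $E^*$ and the lepton direction in the parent's rest frame. Sum the decay matrix over the spins of all products, and integrate over the other momenta. The result is a positive operator on the parent's spin space that commutes with rotations about the lepton direction. It is therefore diagonal in $\mu$, with entries $w_\mu(E^*)\ge0$. In the helicity basis it reads
\[
\Gamma_{\lambda\lambda'}\propto e^{i(\lambda-\lambda')\varphi}\sum_\mu w_\mu(E^*)\,d^j_{\lambda\mu}(\theta)\,d^j_{\lambda'\mu}(\theta),
\]
where $\varphi$ is the lepton azimuth. The energy \eqref{eq:E} does not depend on $\varphi$, so we integrate over both azimuths. Only the diagonal elements of the production density matrix survive, and their integrals over the production angles are the $P_{\lambda_+\lambda_-}$. Since $\int_0^1p_{\lambda\mu}\,dt=1$, the normalised weights $w_\mu(E^*)\,dE^*$ define a distribution $\nu$ independent of $\lambda$. This proves \eqref{eq:fact}.

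For $j=0$ we have $p=1$, and the two energies are independent. For $j=1/2$, $p$ equals $2t$ if $\lambda=\mu$ and $2(1-t)$ otherwise. For $j=1$,
\[
\begin{array}{ll}
\mu=\pm1:& p=3t^2,\ \ 6t(1-t),\ \ 3(1-t)^2\quad\text{for}\quad\lambda=\mu,\ 0,\ -\mu;\\[2pt]
\mu=0:& p=6t(1-t)\ \ \text{for}\ \lambda=\pm1,\qquad p=3(1-2t)^2\ \ \text{for}\ \lambda=0 .
\end{array}
\]
With $n=2j+1$, we call $\big(nt^{n-1},\,n(1-t)^{n-1}\big)$ the \emph{mirror pair}.

\paragraph{Step 1: reduction to one side.}
Let $m_\lambda$ and $V_\lambda$ be the mean and variance of $f$ at helicity $\lambda$, and let $m'_\lambda$ be the mean of $g$. By \eqref{eq:fact}, $\Cov(f,g)=\Cov(m_{\lambda_+},m'_{\lambda_-})$, whose square is at most $\Var m\,\Var m'$. It therefore suffices to prove
\begin{equation}
\Var m\le k\,\Var f
\label{eq:goal}
\end{equation}
for every helicity distribution $q_\lambda$, with $k=\kappa_j$ in general and $k=\tau_j$ for tags.

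\paragraph{Step 2: reduction to two helicities.}
With $\bar m=\sum q_\lambda m_\lambda$, inequality \eqref{eq:goal} is equivalent to
\[
\sum_\lambda q_\lambda\big[(1-k)(m_\lambda-\bar m)^2-kV_\lambda\big]\le0 .
\]
At fixed $\bar m$ this is linear in $q$. The allowed $q$ form the intersection of a simplex with a hyperplane, whose extreme points have at most two nonzero entries. So we need only consider two helicities.

\paragraph{Step 3: general functions.}
Let the two helicities have weights $q$ and $\bar q=1-q$, and densities $u$ and $v$ with respect to $d\nu\,dt$. Then $\Var m=q\bar q\,\big[\int(f-\bar m)(u-v)\big]^2$. The Cauchy--Schwarz inequality gives $\Var m\le\chi(q)\Var f$, where
\begin{equation}
\chi(q)=q\bar q\int\frac{(u-v)^2}{qu+\bar qv}
=1-\int\frac{uv}{qu+\bar qv}
\le1-\Big(\int\sqrt{uv}\Big)^2 .
\label{eq:chi}
\end{equation}
The equality uses $q\bar q(u-v)^2=(qu+\bar qv)(\bar qu+qv)-uv$. The last step is Cauchy--Schwarz again.

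Since $\nu$ is the same for both helicities, $\chi$ is an average over $\mu$ of the same expression with $u=p_{\lambda\mu}$ and $v=p_{\lambda'\mu}$. For the mirror pair, $\chi(q)$ is concave and symmetric under $q\leftrightarrow\bar q$. Its maximum is therefore $\chi(1/2)$, which equals
\[
1-\int_0^14t(1-t)\,dt=\frac13\quad(n=2),\qquad
1-\frac34\int_0^1\frac{(1-c^2)^2}{1+c^2}\,dc=3-\frac{3\pi}4\quad(n=3).
\]
Other pairs occur only for $j=1$. Up to $t\to1-t$, they are either identical densities or one of the two pairs with
\begin{equation}
\int_0^1\!\sqrt{3t^2\cdot6t(1-t)}\,dt=\frac{3\sqrt2\,\pi}{16},\qquad
\int_0^1\!\sqrt{6t(1-t)\cdot3(1-2t)^2}\,dt=\frac1{\sqrt2}.
\label{eq:overlap}
\end{equation}
By \eqref{eq:chi}, all of these have $\chi\le1/2<\kappa_1$. This proves \eqref{eq:goal} with $k=\kappa_j$.

\paragraph{Step 4: tags.}
Let the tag have probabilities $\alpha$ and $\alpha'$ at the two helicities. Applying \eqref{eq:chi} to the two-valued outcome gives
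\[
\Var m\le(1-B^2)\Var f,\qquad B=\sqrt{\alpha\alpha'}+\sqrt{(1-\alpha)(1-\alpha')} .
\]
The function $B$ is jointly concave, so it is enough to bound it from below at each fixed $\xi$. By Cauchy--Schwarz, $B\ge\int\sqrt{uv}\,dt$. For the non-mirror pairs, \eqref{eq:overlap} then gives $1-B^2\le1/2<\tau_1$.

For the mirror pair, let the tagged set of $t$ have length $\omega$. Both densities are monotone, so $\alpha$ and $\alpha'$ lie between $\omega^n$ and $1-(1-\omega)^n$. Put $\alpha=\sin^2\vartheta$ and $\alpha'=\sin^2\vartheta'$ with $\vartheta,\vartheta'\in[0,\pi/2]$. Then $B=\cos(\vartheta-\vartheta')$, and
\[
|\vartheta-\vartheta'|\le\frac\pi2-\arcsin(1-\omega)^{n/2}-\arcsin\omega^{n/2}
\le\frac\pi2-2\arcsin2^{-n/2}.
\]
The last step holds because $\arcsin\omega^{n/2}$ is convex in $\omega$ for $n\ge2$. Hence
\[
1-B^2\le\cos^2\!\big(2\arcsin2^{-n/2}\big)=(1-2^{1-n})^2=\tau_j .
\]

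\paragraph{Step 5: equality.}
Take a two-body decay with $\mu=j$, so that $E$ determines $t$. Let the helicities be $(j,j)$ or $(-j,-j)$ with equal probability, and let $(u,v)$ be the mirror pair. Then $f=g=(u-v)/(u+v)$ gives $\rho=\chi(1/2)=\kappa_j$. The tag $t>1/2$ has $\alpha=1-2^{-n}$ and $\alpha'=2^{-n}$, which gives $\rho_T=(\alpha-\alpha')^2=\tau_j$. \qed

\section{Thresholds and acceptance}
\label{appB}

\paragraph{Proof of Theorem~\ref{th2}.}
Call a decay \emph{active} if its largest possible laboratory energy, $E^*e^\eta$, is at least $E_1$. Keep only the events with two active decays. This restricts $\nu_\pm$ and nothing else, so the sample still has the form \eqref{eq:fact}. Every lepton in $S$ or $H$ comes from an active decay.

Within this sample, apply the tag $E<E_c$, with no lower threshold. Let $a'$, $b'_+$, $b'_-$ and $d'$ be the soft--soft, the two mixed, and the hard--hard cross-sections. Clearly $a'\ge a$ and $d'\ge d$.

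To bound $b'_\pm$, fix both helicities, both $\xi$'s and the energy of the hard lepton. For $j\le1/2$, the energy of the other lepton has a non-negative linear density on $[E_L,E^*e^\eta]$, where $E_L=E^*e^{-\eta}$. We claim that
\begin{equation}
P(E<E_1)\le K\,P(E\in G).
\label{eq:guard}
\end{equation}
This is trivial if $E_L\ge E_0$. Otherwise, put $x=(E_0-E_L)/(E_1-E_L)$, which is at most $E_0/E_1$. The decay is active, so on $[E_L,E_1]$ the density is a non-negative combination of $E_1-E$ and $E-E_L$. These two functions have fractions $(1-x)^2$ and $1-x^2$ of their integrals in $G$. Both fractions are at least $1/K$, which proves \eqref{eq:guard}.

Summing over the fixed variables gives $b'\equiv(b'_++b'_-)/2\le b$. The function $R$ increases with $a$ and $d$ and decreases with $b$. If $R>0$, it follows that
\[
R\le\frac{a'd'-b'^2}{(a'+b')(d'+b')}
\le\frac{a'd'-b'_+b'_-}{\sqrt{(a'+b'_+)(a'+b'_-)(d'+b'_+)(d'+b'_-)}}=\rho_T\le\tau_j .
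\]
The second step applies the inequality of arithmetic and geometric means to the numerator and the denominator. The last step is Theorem~\ref{th1}. \qed

\paragraph{Angular losses.}
For $s$-channel $\gamma/Z$ production with longitudinally polarised or unpolarised beams, the whole final state has spin 1, with projection $\pm1$ on the beam axis. Apply the argument of Appendix~\ref{appA} to this state, at fixed $E_+$ and $E_-$. The polar angle of either lepton then follows a mixture of $3t^2$, $3(1-t)^2$ and $6t(1-t)$. After symmetrisation under $t\to1-t$, each of these is at most $3/2$. The lost range of $t$ has length $1-c_0$, so the loss is at most $\frac32(1-c_0)$ per lepton.

\section{Lepton spectra of the model}
\label{appC}

\paragraph{Spin correlation.}
For a vector-like fermion pair of velocity $\beta$ produced through $\gamma/Z$, the helicity probabilities are
\[
P_{+-}=P_{-+}=\frac1{3-\beta^2},\qquad P_{++}=P_{--}=\frac{1-\beta^2}{2(3-\beta^2)} .
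\]
Let $\psi^-$ of helicity $\pm1/2$ give a lepton in the bin $I$ with probability $p_I\pm v_I$. By CP, $\psi^+$ gives $p_I\mp v_I$. Therefore
\begin{equation}
\sigma(I,J)=\sigma\,(p_Ip_J+C\,v_Iv_J),\qquad C=\frac{1+\beta^2}{3-\beta^2}>0 .
\end{equation}
The spin term is non-negative for $I=J$, so it can only raise $a$ and $d$. At BP1--BP4, the fraction of fermion-sector leptons below $E_1$ is at most $10^{-6}$. Thus $v_S=-v_H$ to that accuracy, and the spin term lowers $b$. At BP5 the fermion spectrum ends at $47.9$~GeV, below $E_c$, so $v_H=0$ and $b$ is unchanged.

\paragraph{Single-lepton spectra.}
The $p_I$ are those of an unpolarised parent, for which $t$ is uniform. By \eqref{eq:E}, the fraction of leptons with energy below $E$ is
\begin{equation}
F(E)=\frac{e^{-\eta}Q(Ee^{\eta})-e^{\eta}Q(Ee^{-\eta})}{2\sinh\eta},\qquad
Q(x)=\big\langle\max(x/E^*-1,\,0)\big\rangle .
\label{eq:F}
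\end{equation}

For $\psi^\pm$ decaying to a real $W$, the $W$ has energy $E_W=(M^2-m^2+M_W^2)/2M$ and momentum $p_W$ in the parent's rest frame. Then $E^*=\frac12(E_W-p_W)+p_Wy$, where $y\in[0,1]$ has density
\[
6f_L\,y(1-y)+\tfrac32(1-f_L)\big[y^2+(1-y)^2\big],\qquad
f_L=\frac{(M+m)^2}{(M+m)^2+2M_W^2}.
\]
Here $f_L$ is the longitudinal fraction for a vector coupling, and $Q$ is elementary. As an example, with $M_W=80.4$~GeV, BP1 has $e^\eta=1.752$ and $f_L=0.949$. At $E=50$~GeV the two values of $Q$ in \eqref{eq:F} are $0.2965$ and $0.0178$, so $F=0.117$.

For $\phi^\pm$ decaying through a virtual $W$ of invariant mass squared $q^2$, the squared amplitude is proportional to $(4E^*E_\nu-q^2)/(M_W^2-q^2)^2$. Define
\[
E_m=\frac{M^2-m^2}{2M},\qquad \zeta=\frac{4ME^*(E_m-E^*)}{(M-2E^*)M_W^2}.
\]
The numerator equals $(1-2E^*/M)(\zeta M_W^2-q^2)$. Integrating over $0\le q^2\le\zeta M_W^2$ gives
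\begin{equation}
\frac{d\Gamma}{dE^*}\propto(M-2E^*)\big[-\zeta-\ln(1-\zeta)\big],\qquad0<E^*<E_m .
\label{eq:off}
\end{equation}
As a check on the quadratures, $\langle E_m/E^*\rangle=2.45$ for $(M,m)=(110,100)$~GeV and $2.12$ for $(120,60)$~GeV.

For the fermion of BP5, the numerator has the extra term $q^2T/M$, where $T$ is the DM kinetic energy. Since $T/M<0.004$, we use \eqref{eq:off} in this case too.

\section{Background and luminosity estimates}
\label{appD}

We use the high-energy limit of the $WW$ helicity amplitudes \cite{Hagiwara}. Three classes of events remain, in which both leptons follow $3t^2$, both follow $3(1-t)^2$, or both follow $6t(1-t)$. Their contributions to the unpolarised cross-section, in units of $\pi\alpha_{\rm em}^2/(4s\sin^4\theta_W)$, are
\[
\begin{array}{c|ccc}
&3t^2&3(1-t)^2&6t(1-t)\\ \hline
e^-_L&2\ln(s/M_W^2)-17/6&1/6&1/(24\cos^4\theta_W)\\
e^-_R&0&0&\tan^4\theta_W/6
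\end{array}
\]
The chosen polarisations weight the two rows by $0.14$ and $2.34$. The second and third classes then form about 2\% and 4\% of the rate at 1~TeV, and about 3\% and 6\% at 500~GeV. These two classes supply most of the soft leptons. To allow for corrections of order $M_W^2/s$, we raise their shares to 5\% and 10\% at both energies.

The bin probabilities follow from \eqref{eq:E} with $E^*=M_W/2$. Summing over the three classes, we define
\[
B_a=\sum\sigma p_S^2,\qquad B_b=\sum\sigma p_H(p_S+16p_G),\qquad B_d=\sum\sigma p_{H'}^2 .
\]
This gives $(B_a,B_b,B_d)=(0.06,\,0.28,\,1.0)$~fb at 1~TeV and $(0.12,\,0.54,\,3.0)$~fb at 500~GeV.

The $e\mu$ sample contains half of the events, and we take the mean background as known. Propagating the independent Poisson errors gives $\Var R=2\Sigma/\mathcal L$, where
\begin{equation}
\Sigma=\frac{b^2(a+B_a)}{(a+b)^4}+\frac{b^2(d+B_d)}{(d+b)^4}
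+\left[\frac a{(a+b)^2}+\frac d{(d+b)^2}\right]^2\frac{S_b+B_b}{2\epsilon^2}.
\end{equation}
Here $S_b$ is the signal counterpart of $B_b$. For BP1--BP5 we find $\Sigma=0.68$, $0.51$, $0.26$, $0.54$ and $1.87$~fb$^{-1}$. Table~\ref{tab2} lists $\mathcal L_{5\sigma}=50\,\Sigma/(R-1/4)^2$.

\end{document}
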